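\documentclass[letterpaper,notitlepage,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\rot}{{\rm rot}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}

\begin{document}

\title{\boldmath Tangential forces and quadrupole D-terms of baryons in the large $N_c$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been predicted that a baryon described as a chiral soliton has no tangential forces on a radial area element, so that its generalised D-term $\D_2$ vanishes. We show that this prediction, and the accompanying relations between nucleon and $\Delta$ densities, fail at their leading order in $1/N_c$. They leave out the centrifugal deformation of the soliton. We include it and obtain all quadrupole energy, pressure and shear force distributions at large distances in closed form, independently of the dynamics in the core. The constant $\D_2$ is singular in the chiral limit, $\D_2\simeq-3g_A^2M(M_\Delta-M_N)^2/(16\pi f_\pi^2m_\pi)$, and $(\D_0^\Delta-\D_0^N):\D_2:\D_3\to-4:-9:20$. We extend these results to all orders in $(M_\Delta-M_N)/m_\pi$. For Skyrme-type models we also derive a relation for the quadrupole shear force which survives the deformation at every distance.
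\end{abstract}

\maketitle

\section*{Introduction}

The gravitational form factors (GFFs) of a hadron determine its static energy-momentum tensor (EMT) $\Theta^{\mu\nu}({\bf r})$, the Fourier transform of the Breit frame matrix element of the EMT operator \cite{Polyakov02,PS18}. For spin $J\ge1$ this tensor contains the quadrupole operator $\hat Q^{ik}=\frac12\{\hat J^i,\hat J^k\}-\frac13J(J+1)\delta^{ik}$. We use the multipole expansion of Panteleeva and Polyakov \cite{PP}. In an orthonormal spherical basis, with $a,b\in\{\theta,\phi\}$ and higher multipoles omitted, it reads
\begin{align}
\Theta^{00}&=\varepsilon_0+\varepsilon_2\hat Q^{rr},\qquad
\Theta^{rr}=\Sigma_0+(\Sigma_2+\Sigma_3)\hat Q^{rr},\qquad
\Theta^{ra}=\Sigma_2\hat Q^{ra},\nonumber\\
\Theta^{ab}&=\left(p_0-\tfrac13s_0\right)\delta^{ab}
+\left(p_2-\tfrac43s_2+p_3-\tfrac13s_3\right)\hat Q^{ab}
+\left(\tfrac32p_3-\tfrac12s_3-2s_2\right)\delta^{ab}\hat Q^{rr}.
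\label{param}
\end{align}
Here $p_n(r)$ and $s_n(r)$ are the pressures and shear forces, and $\Sigma_n\equiv p_n+\frac23s_n$. In particular, $\Sigma_2$ is the tangential force on a radial area element. Conservation of the EMT gives the equilibrium equations
\begin{equation}
\Sigma_n'(r)+\frac2r\,s_n(r)=0,\qquad n=0,2,3,
\label{equil}
\end{equation}
so that $\Sigma_n$ determines both $p_n$ and $s_n$. The generalised D-terms of a baryon of mass $M$ are
\begin{equation}
\D_n=M\int d^3r\,r^2p_n=-\frac23M\int d^3r\,r^2\,\Sigma_n .
\label{Dn}
\end{equation}
For spin $3/2$, the combination $\D_2+\frac25\D_3=\frac43F_{5,0}(0)$ is the forward value of one of the covariant GFFs \cite{KS}.

At large $N_c$ the nucleon and the $\Delta$ are rotational states of one chiral soliton \cite{Witten,ANW}. Its moment of inertia $I\sim N_c$ fixes the splitting $\delta\equiv M_\Delta-M_N=3/(2I)$. The spin dependence of the monopole densities starts with terms $J(J+1)\varepsilon_\rot$ in $\varepsilon_0$ and $J(J+1)\Sigma_\rot$ in $\Sigma_0$. These terms and the quadrupole densities are all of order $1/N_c$. The main result of Ref.~\cite{PP} is the statement that, for any soliton dynamics,
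\begin{equation}
\Sigma_2=0,\qquad \varepsilon_\rot=-\tfrac23\varepsilon_2,\qquad \Sigma_\rot=-\tfrac23\Sigma_3 .
\label{old}
\end{equation}
It implies $p_2=s_2=0$, $\D_2=0$ and $\D_0^\Delta-\D_0^N=-2\D_3$. These relations were proposed as a lattice test of the soliton picture, and $p_2=s_2=0$ was conjectured to hold beyond the $1/N_c$ expansion. Kim and Sun \cite{KS} recovered Eq.~(\ref{old}) in the Skyrme model, and Skyrme-model GFFs of the $\Delta$ remain in use \cite{Lee}.

Both Refs.~\cite{PP,KS} rotate the soliton rigidly. The resulting stress tensor is known to violate the equilibrium condition, and the pressure has been reconstructed from the shear force to compensate \cite{Perevalova,KS}. It is also well known that a spinning soliton deforms \cite{Bander,DHM,Schroers,HK}. Recently Tanaka, Yamaguchi and Harada \cite{Tanaka} showed that a similar backreaction is needed for a conserved EMT of a kaon--soliton bound state, but they did not include rotation. Tensor-polarised stresses have been computed at $N_c=3$ for the $\Delta$ in chiral effective theory \cite{Al1,Al2} and for the deuteron \cite{Cosyn}. Those calculations do not address the large $N_c$ relations.

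In this paper we compute the effect of the deformation on the quadrupole EMT. We show that each relation in Eq.~(\ref{old}) is false, and we derive the relations that replace them. We take the form of the rotating pion tail from Dorey, Hughes and Mattis \cite{DHM}. The correspondence between soliton tails and chiral loops is due to Cohen and Broniowski \cite{CB}. Cohen \cite{Cohen} found a related chiral enhancement for the electromagnetic quadrupole moments.

\section*{Gravitational form factors of the deformed chiral soliton}

We consider any Lorentz, parity and isospin invariant chiral theory with an action of order $N_c$ and a hedgehog solution $U_0=\exp[i\bm\tau\cdot{\bf n}\,P(r)]$, where ${\bf n}={\bf r}/r$. Other fields may be present if their masses exceed $2m_\pi$. As in any $1/N_c$ expansion around a soliton, we assume that the only zero modes are those required by symmetry. The hedgehog then extends to a solution that rotates uniformly with a small angular velocity $\Omega$.

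The rigidly rotated hedgehog is not this solution, since it violates the field equations at order $\Omega^2$. The true field differs from it by a deformation of order $\Omega^2$. The total energy is stationary, so the deformation does not affect the mass at this order. The local EMT is not stationary. It changes linearly with the deformation, by an amount of order $N_c\Omega^2\sim1/N_c$. This is the order of every term in Eq.~(\ref{old}).

To pass from the classical EMT to baryon states we use the same rule as Ref.~\cite{PP},
\begin{equation}
\Omega^i\Omega^k\to\frac1{I^2}\left[\hat Q^{ik}+\tfrac13J(J+1)\delta^{ik}\right].
\end{equation}
Operator ordering affects only $J$-independent monopole terms, and meson loops are suppressed by $1/N_c$ at fixed $\Omega$. For rotation about the $z$ axis, $\hat Q^{rr}$ corresponds to $I^2\Omega^2(\frac23-\sin^2\theta)$ and $\hat Q^{r\theta}$ to $-I^2\Omega^2\sin\theta\cos\theta$. Hence a term $\Omega^2(c_1+c_2\sin^2\theta)$ in $\Theta^{00}$ or $\Theta^{rr}$ gives
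\begin{equation}
\text{coefficient of }J(J+1)=\frac{c_1+\frac23c_2}{I^2},\qquad
\text{coefficient of }\hat Q^{rr}=-\frac{c_2}{I^2}.
\label{rule}
\end{equation}

Outside the core, whose size we call $r_c$, the canonically normalised pion field obeys the Klein--Gordon equation. For the static hedgehog it is $\pi^a=n^au_{m_\pi}(r)$, with
\begin{equation}
u_\mu(r)=B\,\frac{1+\mu r}{r^2}\,e^{-\mu r},\qquad
B=\frac{3g_{\pi NN}}{8\pi M}\ \xrightarrow{\,m_\pi\to0\,}\ \frac{3g_A}{8\pi f_\pi},
\label{u}
\end{equation}
in the convention $f_\pi\simeq93$~MeV. When the soliton rotates, $\pi^3$ remains static and $\pi^{1,2}$ oscillate with frequency $\Omega$. The Klein--Gordon equation then requires \cite{DHM}
\begin{equation}
\pi^3=u_{m_\pi}(r)\cos\theta,\qquad
\pi^1+i\pi^2=u_\kappa(r)\sin\theta\,e^{i(\phi-\Omega t)},\qquad
\kappa^2=m_\pi^2-\Omega^2 .
\label{tail}
\end{equation}
Since $\partial u_\mu/\partial\mu^2=-\frac12Be^{-\mu r}$, we have
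\begin{equation}
u_\kappa=u+\Omega^2w+O(\Omega^4),\qquad u\equiv u_{m_\pi},\qquad w=\tfrac12Be^{-m_\pi r}.
\label{w}
\end{equation}
The function $w$ is the deformation, and rigid rotation amounts to setting $w=0$.

Let us list what Eq.~(\ref{tail}) omits. A term linear in $\Omega$ has grand spin 1. By parity it is a P wave proportional to $\bm\Omega\times{\bf n}$, which only shifts the phase of the rotation. Terms quadratic in $\Omega$ have grand spin 0 or 2. They allow core-dependent shifts of the two P-wave amplitudes and an F wave. There are also terms cubic in the pion field. All of these are negligible compared with $\Omega^2w$ in two regimes.
\begin{itemize}
\item[(a)] {\it $r\to\infty$ at fixed $m_\pi$.} The omitted free waves fall as $\Omega^2e^{-m_\pi r}/r$, one power of $r$ faster than $\Omega^2w$. The nonlinear terms are exponentially smaller.
\item[(b)] {\it $m_\pi\to0$ at fixed $x=m_\pi r$.} The omitted amplitudes are fixed by the field equations at $r\sim r_c$, where $m_\pi$ can be neglected. By dimensional analysis they are suppressed by at least $r_c^2/r^2$. So are the nonlinear and higher-derivative terms in the EMT.
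\end{itemize}
In regime (b) the exact leading term therefore follows from inserting Eq.~(\ref{tail}) into the free tensor
\begin{equation}
T^{00}=\tfrac12\left[\dot{\bm\pi}^2+(\nabla\bm\pi)^2+m_\pi^2\bm\pi^2\right],\qquad
T^{ik}=\partial_i\bm\pi\cdot\partial_k\bm\pi+\tfrac12\delta^{ik}\left[\dot{\bm\pi}^2-(\nabla\bm\pi)^2-m_\pi^2\bm\pi^2\right].
\label{free}
\end{equation}

\subsection*{Energy densities of the rotating pion cloud}

The $\Omega^2$ term of the energy density is
\begin{equation}
T^{00}\big|_{\Omega^2}=\Omega^2\left\{\frac{2uw}{r^2}+\sin^2\theta\left[\frac{u^2}2+u'w'-\frac{uw}{r^2}+m_\pi^2uw\right]\right\}.
\end{equation}
We express all densities in the unit
\begin{equation}
\U(r)=\frac{B^2e^{-2x}}{I^2r^4}=\frac{g_A^2\,\delta^2}{16\pi^2f_\pi^2}\,\frac{e^{-2x}}{r^4},
\end{equation}
which is of order $1/N_c$. The products $u^2$, $uw/r^2$ and $u'w'$ equal $I^2\U$ times $(1+x)^2$, $\frac12(1+x)$ and $\frac12x(2+2x+x^2)$ respectively. The rule (\ref{rule}) gives
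\begin{equation}
\varepsilon_\rot=\tfrac13\left(3+6x+4x^2+2x^3\right)\U,\qquad
\varepsilon_2=-\tfrac12\left(3x+4x^2+2x^3\right)\U .
\label{eps}
\end{equation}
The second relation in Eq.~(\ref{old}) is thus replaced by
\begin{equation}
\varepsilon_\rot+\tfrac23\varepsilon_2=(1+x)\,\U .
\end{equation}
For $x\ll1$ the deformation cancels the entire $1/r^4$ tail of the rigid-rotor $\varepsilon_2$, so it cannot be treated as a small correction.

\subsection*{Quadrupole pressure and shear forces of the rotating pion cloud}

The forces on a radial area element follow in the same way:
\begin{align}
T^{rr}\big|_{\Omega^2}&=\Omega^2\left\{-\frac{2uw}{r^2}+\sin^2\theta\left[\frac{u^2}2+u'w'+\frac{uw}{r^2}-m_\pi^2uw\right]\right\},\\
T^{r\theta}&=\frac{\sin\theta\cos\theta}{2r}\left(u_\kappa^2-u^2\right)'
=\Omega^2\sin\theta\cos\theta\,\frac{(uw)'}{r}+O(\Omega^4).
\label{Trt}
\end{align}
For $w=0$ the rotational stress is $\frac12\Omega^2u^2\sin^2\theta\,\delta^{ik}$. This is a non-uniform isotropic pressure, which cannot be in equilibrium. The deformation restores equilibrium and in doing so produces the tangential force. Comparison with Eq.~(\ref{param}) gives
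\begin{equation}
\Sigma_2=\tfrac12\left(2+3x+2x^2\right)\U,\qquad
\Sigma_3=-2(1+x)^2\,\U,\qquad
\Sigma_\rot=\tfrac13\left(-1+2x+2x^2\right)\U .
\label{Sig}
\end{equation}
The equilibrium equations (\ref{equil}) then yield
\begin{equation}
s_2=\tfrac14\left(8+13x+10x^2+4x^3\right)\U,\qquad
s_3=-2(1+x)\left(2+2x+x^2\right)\U,
\label{shear}
\end{equation}
and $p_n=\Sigma_n-\frac23s_n$. The tangential force $\Sigma_2$ is strictly positive and comparable in size to $\Sigma_3$. Moreover $\Sigma_\rot+\frac23\Sigma_3=-\frac13(5+6x+2x^2)\,\U$. Thus all three relations (\ref{old}) fail for light pions, whatever the dynamics of the core. The conjecture that $p_2$ and $s_2$ vanish in general fails with them.

The stress relations cannot be repaired by changing their coefficients. The coefficient vectors $(2,3,2)$, $(1,2,1)$ and $(-1,2,2)$ of the three polynomials in Eq.~(\ref{Sig}) are linearly independent. Hence no linear relation with universal constant coefficients holds among $\Sigma_2$, $\Sigma_3$ and $\Sigma_\rot$. Since $\varepsilon_2$ contains $x^3$, the five densities in Eqs.~(\ref{eps},\ref{Sig}) span a four-dimensional space. Exactly one such relation therefore holds among them in regime (b):
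\begin{equation}
\varepsilon_\rot+\Sigma_\rot=-\tfrac23\left(\varepsilon_2+\Sigma_2+\Sigma_3\right).
\label{survivor}
\end{equation}

The tangential force is not special to light pions. In regime (a) the $e^{-2m_\pi r}$ term of the EMT comes from the two-pion threshold. There the pion couples through its own GFFs $A_\pi(t)$ and $D_\pi(t)$, which equal $1$ and $-1$ for a free field \cite{PS18}. The stress tensor becomes
\begin{equation}
\Theta^{ik}=A_\pi T^{ik}-\tfrac14\left(A_\pi+D_\pi\right)\left(\partial_i\partial_k-\delta^{ik}\nabla^2\right)\bm\pi^2,\qquad t=\nabla^2 .
\end{equation}
We may set $t=4m_\pi^2$ here. Indeed, the $\Omega^2$ terms of the stress are at most $O(x^3\U)$, and $\nabla^2-4m_\pi^2$ acting on them contributes only $O(x\,\U)$ to the $r\theta$ component. For the field (\ref{tail}) we have $T^{r\theta}=\partial_r\partial_\theta\bm\pi^2/(4r)$. The $r\theta$ component of $\partial_i\partial_k\bm\pi^2$ is $\partial_r(r^{-1}\partial_\theta\bm\pi^2)$, which equals $4T^{r\theta}$ up to relative order $1/r$. So $A_\pi$ cancels, and
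\begin{equation}
\Sigma_2(r)=-D_\pi(4m_\pi^2)\,\frac{B^2m_\pi^2}{I^2}\,\frac{e^{-2m_\pi r}}{r^2}\left[1+O(1/r)\right].
\label{asym}
\end{equation}
At any pion mass, the tangential force is therefore present whenever $g_{\pi NN}\,D_\pi(4m_\pi^2)\ne0$. This includes the Skyrme model, in which $D_\pi=-1$.

\subsection*{Generalised D-terms near the chiral limit}

With the densities (\ref{Sig}), the integrals (\ref{Dn}) are dominated by $r\sim1/m_\pi$ and are proportional to $1/m_\pi$. The core contributes $O(m_\pi^0)$. So do the omitted terms, which fall at least as $r^{-6}$, and so does the difference between $M_\Delta$ and $M_N$ in the prefactor of $\D_0$. The integrals of $e^{-2x}$ times the polynomials $2+3x+2x^2$, $(1+x)^2$ and $-1+2x+2x^2$ are $\frac94$, $\frac54$ and $\frac12$. At leading order in $1/N_c$ we obtain, up to $O(m_\pi^0)$,
\begin{equation}
\D_2=-\frac{9C}{m_\pi},\qquad
\D_3=\frac{20C}{m_\pi},\qquad
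\D_0^\Delta-\D_0^N=-\frac{4C}{m_\pi},\qquad
C\equiv\frac{\pi MB^2}{3I^2}=\frac{g_A^2M\delta^2}{48\pi f_\pi^2}.
\label{chiral}
\end{equation}
The constant that was predicted to vanish diverges in the chiral limit. For the covariant form factor we find
\begin{equation}
\tfrac43F_{5,0}(0)\simeq+\tfrac14\left(\D_0^\Delta-\D_0^N\right),
\label{F5}
\end{equation}
whereas Eq.~(\ref{old}) would give the coefficient $-\frac15$.

Equation (\ref{chiral}) assumes $\delta\ll m_\pi$. We now remove this restriction by counting $m_\pi\sim\delta\sim1/N_c$, as in the combined expansion of Refs.~\cite{Cohen,CG}. The D-terms (\ref{chiral}) are then of order $N_c$, while the core still contributes at order $N_c^0$. At distances $r\sim1/m_\pi$ the core is a pointlike quantum rotor with orientation matrix $R^{ai}$ and Hamiltonian $\hat J^2/2I$. It acts as a source for the pion field,
\begin{equation}
(\Box+m_\pi^2)\,\pi^a=-4\pi B\,R^{ai}(t)\,\partial_i\delta^{(3)}({\bf r}).
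\end{equation}
The leading EMT is the graph of order $B^2$ in which the tensor (\ref{free}) is inserted on the pion line. The elements of $R$ commute with each other, so a further pion loop contributes only through a commutator with the Hamiltonian. It is suppressed by $B^2m_\pi/I\sim1/N_c$.

A Fourier component of the source with Euclidean frequency $\nu$ creates the profile $u_\mu$ with $\mu=(m_\pi^2+\nu^2)^{1/2}$. In $T^{ik}$ the time derivative and the mass term combine into $\mu^2\bm\pi^2$. Each frequency therefore contributes the stress of a static field of mass $\mu$. Let the symmetric part of the correlator $\langle R^{ai}R^{ak}\rangle$ at this frequency be $h\,\delta^{ik}+q^{ik}$, with $q$ traceless. Then
\begin{equation}
T^{rr}=\frac h2\left(u_\mu'^2-\mu^2u_\mu^2-\frac{2u_\mu^2}{r^2}\right)
+\frac{q^{rr}}2\left(u_\mu'^2-\mu^2u_\mu^2+\frac{u_\mu^2}{r^2}\right),\qquad
T^{r\theta}=q^{r\theta}\,\frac{u_\mu u_\mu'}{r}.
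\label{kernel}
\end{equation}
Consider the moments $\int d^3r\,r^2$ of the functions multiplying $h$, $q^{rr}$ and $q^{r\theta}$. Up to $\mu$-independent terms they are (see Appendix)
\begin{equation}
-2\pi B^2\mu,\qquad -11\pi B^2\mu,\qquad 9\pi B^2\mu .
\label{moments}
\end{equation}

An intermediate state of spin $J'$ and excitation energy $E=M_{J'}-M_J$ contributes $e^{-E|\tau|}$ to the Euclidean correlator. The Fourier transform of $\mu$ at $\tau\neq0$ is $-\frac1\pi\int_{m_\pi}^\infty d\omega\,(\omega^2-m_\pi^2)^{1/2}e^{-\omega|\tau|}$. Integrating over $\tau$ thus replaces $\mu$ by
\begin{equation}
F(E)=-\frac2\pi\int_{m_\pi}^\infty d\omega\,\frac{\sqrt{\omega^2-m_\pi^2}}{\omega+E},\qquad E>-m_\pi,
\label{F}
\end{equation}
up to terms constant or linear in $E$, which contain all the divergences. The sums over $J'$ are done in the Appendix. In terms of second divided differences $F[\cdot,\cdot,\cdot]$, they give
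\begin{equation}
q^{ik}\mu\ \to\ -\frac{\hat Q^{ik}}{I^2}\,F\!\left[-\delta,0,\tfrac53\delta\right]\quad\text{for the }\Delta,\qquad
(h\mu)_\Delta-(h\mu)_N\ \to\ \frac2{I^2}\,F\!\left[-\delta,\delta,\tfrac53\delta\right].
\label{sums}
\end{equation}
A second divided difference annihilates constant and linear terms, so both expressions are finite. Applied to $1/(\omega+E)$ it gives $\prod_j(\omega+E_j)^{-1}$. Combining Eqs.~(\ref{Dn},\ref{moments},\ref{sums}), we arrive at
\begin{equation}
\D_2=-9C\,\K(0),\qquad \D_3=20C\,\K(0),\qquad \D_0^\Delta-\D_0^N=-4C\,\K(\delta),
\label{main}
\end{equation}
where
\begin{equation}
\K(z)=\frac4\pi\int_{m_\pi}^\infty d\omega\,\frac{\sqrt{\omega^2-m_\pi^2}}{(\omega+z)(\omega-\delta)\left(\omega+\frac53\delta\right)} .
\label{K}
\end{equation}
For $\delta\ll m_\pi$ we have $\K\to1/m_\pi$, so this quantum calculation reproduces the classical result (\ref{chiral}). For a stable $\Delta$, that is for $\delta<m_\pi$, the integrand is positive. At leading order in the combined expansion we therefore have
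\begin{equation}
\D_2<0,\qquad 20\,\D_2+9\,\D_3=0
\label{ratio}
\end{equation}
for every value of $\delta/m_\pi$ in this range. The ratio $-9:20$ comes from Eq.~(\ref{moments}) and holds for each intermediate state separately. For the non-analytic part of this graph it therefore does not rely on the large $N_c$ values of the couplings.

\subsection*{Relations valid at all distances}

Inside the core we need an assumption about the dynamics. Write $U=\varphi^0+i\bm\tau\cdot\bm\varphi$ and introduce the strain tensor $G_{\mu\nu}=\sum_{A=0}^3\partial_\mu\varphi^A\partial_\nu\varphi^A$ \cite{Manton}. In this subsection the Lagrangian ${\mathcal L}$ is an arbitrary Lorentz invariant function of $G_{\mu\nu}$ and $\varphi^0$, minimally coupled to gravity. This class contains the Skyrme model, its quartic and sextic extensions, and any potential $V(\varphi^0)$. Since ${\mathcal L}$ depends on $G$ only through traces of its powers, the mixed tensor $\Theta^\mu{}_\nu$ has the matrix form
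\begin{equation}
\Theta=-{\mathcal L}\,{\bf 1}+G\,{\mathcal P}(G),
\label{poly}
\end{equation}
where ${\mathcal P}$ is a polynomial with scalar coefficients. This has two consequences.

First, $\Theta$ commutes with $G$. To order $\Omega^2$, the $r\theta$ element of the commutator gives
\[
(G_{rr}-G_{\theta\theta})\,\Theta^{r\theta}=(\Theta^{rr}-\Theta^{\theta\theta})\,G_{r\theta}.
\]
The remaining terms are products of two off-diagonal elements of order $\Omega^2$ or higher. The quadrupole part of the deformation changes the profile by $\alpha(r)\hat Q^{rr}$ and the isospin direction ${\bf n}$ by $\beta(r)\hat Q^{ra}{\bf e}_a$. Hence $G_{r\theta}=(2P'\alpha+\beta'\sin^2P)\,\hat Q^{r\theta}/r$, and
\begin{equation}
\left(P'^2-\frac{\sin^2P}{r^2}\right)\Sigma_2=\frac{s_0}{r}\left(2P'\alpha+\beta'\sin^2P\right).
\label{hooke}
\end{equation}
This is Hooke's law for the soliton: the tangential force is proportional to the shear strain, which rigid rotation sets to zero by hand. In the tail $f_\pi P=u$ and $f_\pi\alpha=u\beta=-w/I^2$, and Eq.~(\ref{hooke}) reduces to Eq.~(\ref{Trt}). For the Skyrme model, linear equations that determine the deformation at all $r$ are given in Ref.~\cite{HK}.

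Second, the deformed soliton is stationary in the co-rotating frame. The vector $\xi^\mu=(1,\bm\Omega\times{\bf r})$ satisfies $\xi^\mu\partial_\mu U=0$, so $G\xi=0$, and Eq.~(\ref{poly}) gives $\Theta\xi=-{\mathcal L}\xi$. With $v=\Omega r\sin\theta$, the $t$ and $\phi$ components of this equation are $\Theta^{00}-v\Theta^{0\phi}=-{\mathcal L}$ and $\Theta^{0\phi}-v\Theta^{\phi\phi}=-v{\mathcal L}$. Eliminating ${\mathcal L}$, we find to all orders in $\Omega$
\begin{equation}
(1+v^2)\,\Theta^{0\phi}=v\left(\Theta^{00}+\Theta^{\phi\phi}\right).
\label{corot}
\end{equation}
To extract its multipole content, we write the momentum density as
\begin{equation}
\Theta^{0i}=\epsilon^{ijk}\left[\rho_1(r)\,\hat J^j+\rho_3(r)\,\hat O^{jpq}n^pn^q\right]r^k+\dots,
\end{equation}
where $\hat O^{jpq}$ is the symmetric traceless part of $\hat J^j\hat J^p\hat J^q$. At first order in $\Omega$, Eq.~(\ref{corot}) reads $I\rho_1=\varepsilon_0+p_0-\frac13s_0$. The second moment of this equation is the relation between moment of inertia, mass radius and D-term found by Adam {\it et al.} \cite{Adam}.

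At third order we compare the terms proportional to $v\,\Omega^2\cos^2\theta$ in $\Theta^{0\phi}=v(\Theta^{00}+\Theta^{\phi\phi})/(1+v^2)$. On the left the coefficient is $I^3\rho_3$. On the right, $\hat Q^{\phi\phi}$ does not depend on $\theta$. The $\hat Q^{rr}$ terms of Eq.~(\ref{param}) give $I^2(\varepsilon_2+\frac32p_3-\frac12s_3-2s_2)$, and the denominator gives $r^2I\rho_1$. Therefore, at leading order in $1/N_c$,
\begin{equation}
2s_2(r)=\varepsilon_2(r)+\frac32p_3(r)-\frac12s_3(r)+\frac{r^2}{I}\,\rho_1(r)-I\rho_3(r).
\label{allr}
\end{equation}
This relation replaces $s_2=0$. It holds at every $r$, includes the deformation, and makes no reference to the particular Lagrangian in the class. All its terms are given by the GFFs of the $\Delta$ and by the mass splitting.

Equation (\ref{allr}) also checks our results for the pion cloud. There $\Theta^{0\phi}=v\,u_\kappa^2/r^2$, so $\rho_3=0$ and $r^2\rho_1/I=(1+x)^2\U$. With Eqs.~(\ref{eps},\ref{Sig},\ref{shear}), both sides equal $(4+\frac{13}2x+5x^2+2x^3)\,\U$.

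\section*{Conclusion and outlook}

The relations (\ref{old}) describe a rigid rotor and do not hold for a soliton that obeys its field equations. A tensor-polarised $\Delta$ has tangential forces at order $1/N_c$. In the pion cloud we obtained these forces and all other quadrupole densities without free parameters, see Eqs.~(\ref{eps},\ref{Sig},\ref{shear},\ref{asym}). Near the chiral limit the generalised D-terms are given by Eq.~(\ref{main}) to all orders in $\delta/m_\pi$. In Skyrme-type models Eqs.~(\ref{hooke},\ref{allr}) hold throughout the baryon.

A non-zero $\D_2$ on the lattice would therefore not count against the soliton picture. Suitable tests are Eqs.~(\ref{F5},\ref{main},\ref{ratio}). They require a light pion, and Eqs.~(\ref{main},\ref{ratio}) were derived for $\delta<m_\pi$, while Eq.~(\ref{F5}) needs $\delta\ll m_\pi$. These conditions are easier to meet with $N_c>3$. We make no claim about numerical accuracy at the physical point. There the $\Delta$ is unstable, and the spin-$5/2$ state responsible for the factor $\omega+\frac53\delta$ is absent.

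Two problems are left open. The $O(m_\pi^0)$ terms of the D-terms depend on the core and have to be computed model by model. We also have not extended Eq.~(\ref{allr}) to theories with vector mesons or explicit quarks, where its derivation does not apply.

\appendix
\section*{Appendix}

{\it Radial integrals.} With $y=\mu r$, the functions multiplying $h$, $q^{rr}$ and $q^{r\theta}$ in Eq.~(\ref{kernel}) equal $B^2e^{-2y}/r^6$ times
\begin{equation}
\tfrac12\left(2+4y+5y^2+2y^3\right),\qquad
\tfrac12\left(5+10y+8y^2+2y^3\right),\qquad
-\left(2+4y+3y^2+y^3\right).
\label{polys}
\end{equation}
We integrate over $r>\epsilon$ and use
\[
\int_\epsilon^\infty dr\,\frac{(1+2\mu r)e^{-2\mu r}}{r^2}=\frac{e^{-2\mu\epsilon}}{\epsilon}=\frac1\epsilon-2\mu+O(\epsilon\mu^2).
\]
The terms linear in $\mu$ are $4\pi B^2\mu$ times $\frac12(-4+\frac52+\frac12)$, $\frac12(-10+4+\frac12)$ and $-(-4+\frac32+\frac14)$. This is Eq.~(\ref{moments}). The $1/\epsilon$ terms do not depend on $E$ and drop out of the divided differences. The frequency weight $2E/(E^2+\nu^2)$ has a second divided difference that falls as $\nu^{-4}$, so the $O(\epsilon\mu^2)$ remainder vanishes as $\epsilon\to0$.

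{\it Sums over rotational states.} The matrix $R^{ak}$ is a vector under $\hat J$. Thus $\hat J^jR^{ak}=R^{al}(\hat J^j+S^j)^{lk}$, where $(S^j)^{lk}=-i\epsilon^{jlk}$. Using $R^{ai}R^{al}=\delta^{il}$, we find on states of spin $J$, for any function $F$,
\begin{equation}
R^{ai}\,F\!\left(\frac{\hat J^2-J(J+1)}{2I}\right)R^{ak}=F(\hat E)^{ik},\qquad
\hat E=\frac{1+\hat{\bf J}\cdot{\bf S}}{I}.
\end{equation}
The eigenvalues of $\hat E$ are $-J/I$, $0$ and $(J+1)/I$. For the $\Delta$ they are $-\delta$, $0$ and $\frac53\delta$. Hence $F(\hat E)$ is a quadratic polynomial in $\hat E$ whose leading coefficient is $F[-\delta,0,\frac53\delta]$. The matrix $(\hat{\bf J}\cdot{\bf S})^{ik}$ is antisymmetric, and $[(\hat{\bf J}\cdot{\bf S})^2]^{ik}=\hat J^2\delta^{ik}-\hat J^k\hat J^i$ has symmetric traceless part $-\hat Q^{ik}$. This proves the first formula in Eq.~(\ref{sums}).

In the trace part the state $J'$ has weight $(2J'+1)/[3(2J+1)]$. The difference between the $\Delta$ and the nucleon is
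\begin{equation}
\left[\tfrac16F(-\delta)+\tfrac13F(0)+\tfrac12F\!\left(\tfrac53\delta\right)\right]
-\left[\tfrac13F(0)+\tfrac23F(\delta)\right]
=\tfrac89\,\delta^2\,F\!\left[-\delta,\delta,\tfrac53\delta\right].
\end{equation}
Since $\frac89\delta^2=2/I^2$, this is the second formula.

{\it Comparison with known results.} For a static hedgehog, $h=1$ and $\mu=m_\pi$. Equation (\ref{moments}) then gives a term $3g_A^2Mm_\pi/(16\pi f_\pi^2)$ in $\D_0$. This is the known leading non-analytic term of the nucleon D-term at large $N_c$ \cite{Cebulla}.

The quadrupole part of Eq.~(\ref{kernel}) can be checked against the $N_c=3$ loop with an intermediate $\Delta$. In that case $BR^{ai}$ is replaced by $(g_1/8\pi f_\pi)\frac49\hat T^a\hat J^i$, where $g_1$ is the $\pi\Delta\Delta$ coupling and $\hat T^a$ is the isospin. So $B^2q^{ik}\to c\,\hat Q^{ik}$ with $c=\frac{20}{27}(g_1/8\pi f_\pi)^2$. At $m_\pi=0$, Eq.~(\ref{polys}) gives $\Sigma_2=-2c/r^6$ and $\Sigma_3=9c/(2r^6)$, with $s_n=3\Sigma_n$ and $p_n=-\Sigma_n$. According to Eqs.~(9) and (30) of Ref.~\cite{KS},
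\begin{equation}
F_{5,0}(t)=\frac{3M}{2t}\int d^3r\,j_2(r\sqrt{-t})\left(2s_2-\tfrac12p_3+\tfrac23s_3\right).
\end{equation}
The bracket equals $-3c/(4r^6)$, and the finite part of $\int_0^\infty dz\,j_2(z)/z^4$ is $-\pi/96$. The non-analytic term is therefore
\begin{equation}
F_{5,0}(t)\big|_{\rm non\text{-}an.}=-\frac{5g_1^2M}{9216f_\pi^2}\sqrt{-t},
\end{equation}
in agreement with the covariant one-loop result of Refs.~\cite{Al1,Al2}. This loop already implies a tangential force at $N_c=3$. At large $N_c$ it is one of three terms of order $N_c$, with $J'=\frac12,\frac32,\frac52$, whose sum cancels down to the order $1/N_c$ computed in the main text.

\end{document}
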